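\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wS}{\widetilde S}
\newcommand{\wO}{\widetilde\Omega}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}
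\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}

\title{\textsc{Collapsing of smooth films\\ in the soap film capillarity problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent King, Maggi and Stuvard conjectured that soap films of small volume do not collapse when all solutions of the underlying Plateau problem are smooth. We disprove this conjecture. For an open set of smooth Jordan curves in $\R^3$, and all sufficiently thin tubes around them, the unique Plateau minimizer is a smooth, strictly stable M\"obius band. Yet for every small volume the capillarity problem has no classical minimizer, and its generalized minimizers are dry on a region of area bounded from below. We also find what replaces the conjecture. In every dimension $d\ge3$, if the Plateau minimizers are smooth, the rescaled thickness of the film converges uniformly, along subsequences, to a solution of an obstacle problem for the Jacobi operator. This gives the second order expansion of the energy and, outside degenerate cases, a necessary and sufficient linear criterion for collapsing. The same wires show that bulk spanning and boundary spanning can have different minimizers at all small volumes.
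\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}: 49Q05, 49Q20, 53A10, 35R35

\noindent\textbf{Keywords}: Soap film capillarity problem, collapsing, one-sided minimal surfaces, obstacle problem

\tableofcontents

\section{Introduction}

A soap film can be modeled as a surface of least area, or as a thin region of liquid with prescribed volume and least perimeter. In the second model, proposed by Maggi, Scardicchio and Stuvard \cite{MSS}, the two faces of the film may stick together. This is expected when the least area surface has singularities, and it was conjectured not to happen otherwise. We show that it can also be caused by the topology of a smooth surface. The two models are recalled in Sections \ref{s:plateau} and \ref{s:cap}, and the results are stated in Section \ref{s:main}.

\subsection{Homotopic Plateau problem}\label{s:plateau}

Let $d\ge3$, let the wire $W\subset\R^d$ be compact, and let $\Omega=\R^d\setminus W$ be connected. A \emph{spanning class} is a nonempty family $\C$ of smooth embedded loops in $\Omega$ which is closed under homotopy. A relatively closed subset of $\Omega$ is \emph{spanning} if it meets every loop of $\C$. Since $d\ge3$, every loop can be made smooth and embedded by a small perturbation, and we do this without comment. The homotopic Plateau problem is
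\begin{equation}\label{e:plateau}
\ell=\inf\big\{\Ha^{d-1}(S)\ :\ S\text{ is spanning}\big\},
\end{equation}
and we always assume $\ell<\infty$. By Harrison--Pugh \cite{HP} and De Lellis--Ghiraldin--Maggi \cite[Theorem 4]{DGM}, minimizers exist and are rectifiable. We identify each minimizer $S$ with the support of $\Ha^{d-1}\res S$. When $\pa W$ is smooth, we call $S$ \emph{regular} if it is a compact smooth embedded hypersurface, with boundary $S\cap\pa W$, which meets $\pa W$ orthogonally.

The basic example is the closed $\delta$-neighborhood $W=I_\delta(\Gamma)$ of a smooth Jordan curve $\Gamma\subset\R^3$. In this case $\C_1$ denotes the class of loops having linking number $\pm1$ with $\Gamma$, which is the original choice of \cite{HP}. The larger class of loops with odd linking number is denoted by $\C_{\rm odd}$.

\subsection{Soap film capillarity problem}\label{s:cap}

From now on $\pa W$ is smooth, unless $W$ is explicitly a curve. The soap film capillarity problem is
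\begin{equation}\label{e:psi}
\psi(\eps)=\inf\big\{\Ha^{d-1}(\Omega\cap\pa E)\ :\ |E|=\eps,\ \ \Omega\cap\pa E\text{ is spanning}\big\},
\end{equation}
where $E\subset\Omega$ ranges over the open sets with smooth boundary in $\Omega$. Its minimizers are called \emph{classical}.

To describe limits of minimizing sequences, call a pair $(K,E)$ \emph{admissible} if $K\subset\Omega$ is relatively closed, $\Ha^{d-1}(K)<\infty$, $E\subset\Omega$ is open, $\Omega\cap\pa E\subset K$, and $K\cup E$ is spanning. Its energy is
\[
\F(K,E)=\mu(\Omega),\qquad \mu=\Ha^{d-1}\res(\Omega\cap\pa^*E)+2\,\Ha^{d-1}\res(K\setminus\pa^*E).
\]
The pair is \emph{collapsed} if $K\ne\Omega\cap\pa E$, and $K\setminus\overline E$ is its \emph{dry part}. A \emph{generalized minimizer} of \eqref{e:psi} will be an admissible pair such that $K$ alone is spanning, $|E|=\eps$ and $\F(K,E)\le\psi(\eps)$. King, Maggi and Stuvard \cite{KMS} constructed such pairs under a topological hypothesis, which we use in the following form.
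\begin{enumerate}
\item[(L)] No loop of $\C$ is homotopic in $\Omega$ to a loop contained in a minimizer of \eqref{e:plateau}.
\end{enumerate}
Maggi, Novack and Restrepo \cite{MNR} studied the \emph{bulk spanning} problem
\begin{equation}\label{e:Psi}
\Psi(\eps)=\inf\big\{\F(K,E)\ :\ (K,E)\text{ is admissible},\ |E|=\eps\big\}\le\psi(\eps).
\end{equation}
We use the following results from \cite[Theorems 1.5 and 1.6]{MNR}. The infimum in \eqref{e:Psi} is attained by a bounded pair, and $\Psi(\eps)\to\Psi(0)=2\ell$ as $\eps\to0$. For minimizers with volumes tending to zero there are a subsequence and a Plateau minimizer $S$ such that
\begin{equation}\label{e:conv}
\mu_j\stackrel*\rightharpoonup2\,\Ha^{d-1}\res S\quad\text{in }\Omega.
\end{equation}
(The problem in \cite{MNR} is posed in a larger class of Borel pairs, but it has minimizers in ours, so the two infima agree.) Since spanning is insensitive to $\Ha^{d-1}$-null modifications of closed sets \cite[Theorem A.1]{MNR}, we normalize minimizers by $K=\Omega\cap\spt\mu$.

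The \emph{non-collapsing conjecture} \cite[Example 1.1]{KMS} states that, if all Plateau minimizers are smooth, then for small $\eps$ generalized minimizers are not collapsed, and
\begin{equation}\label{e:conj}
\psi(\eps)=2\ell+C\eps^2+o(\eps^2)\qquad\text{with }C>0 .
\end{equation}
Bevilacqua, Stuvard and Velichkov \cite{BSV} proved non-collapsing, together with uniqueness and a foliation property, for thin tubes around spheres embedded in a hyperplane. Collapsed minimizers are studied in \cite{KMS2,KMS3,MNR}. See also the recent preprint \cite{MNR2} on wetting, whose full text was not available to us and which is not used here. A second question was raised by Novack \cite[Section 2.3]{Nov}, who suspected that bulk and boundary spanning have the same minimizers, at least for small volumes.

\subsection{Main results}\label{s:main}

Both questions have a negative answer, already for thin tubes around Jordan curves.

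\begin{theorem}\label{t:counter}
There are a nonempty $C^\infty$-open set $\mathcal U$ of smooth Jordan curves in $\R^3$ and constants $\delta_0,c_0>0$ with the following properties. Let $\Gamma\in\mathcal U$, $0<\delta\le\delta_0$, $W=I_\delta(\Gamma)$ and $\C=\C_1$.
\begin{enumerate}[\rm(i)]
\item Problem \eqref{e:plateau} has a unique minimizer. It is a regular, strictly stable M\"obius band, and {\rm(L)} holds.
\item For all small $\eps>0$, problem \eqref{e:psi} has no classical minimizer. Generalized minimizers exist, and each of them satisfies $\Ha^2(K\setminus\overline E)\ge c_0$.
\item $\psi(\eps)=2\ell-c\,\eps^2+o(\eps^2)$ for some $c=c(\Gamma,\delta)>0$.
\item If $\C_1$ is replaced by $\C_{\rm odd}$, then for all small $\eps>0$ and every minimizer $(K,E)$ of \eqref{e:Psi}, the set $K$ is not spanning. Thus bulk minimizers are not competitors for boundary spanning.
\end{enumerate}
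\end{theorem}

The second theorem describes what happens for a general wire. For a regular minimizer $S$, with unit normal $\nu$ and second fundamental form $A_S$, set $L=\Delta_S+|A_S|^2$ and
\[
Q_S(h)=\int_S\big(|\nabla h|^2-|A_S|^2h^2\big)+\int_{\pa S}k_W\,h^2 .
\]
Here $k_W$ is the normal curvature of $\pa W$ in the direction $\nu$, positive where $W$ is convex. Define
\begin{equation}\label{e:q}
\q(S)=\min\Big\{Q_S(h)\ :\ h\in H^1(S),\ h\ge0,\ \int_Sh=1\Big\},
\end{equation}
and call the minimizers \emph{optimal profiles}. Stability of $S$ means that $Q_S\ge0$ on \emph{sections of the normal bundle}. The thickness of a film, however, is a \emph{function}. If $S$ is one-sided these are different objects, and $\q(S)$ can be negative.

\begin{theorem}\label{t:limit}
Assume that all minimizers of \eqref{e:plateau} are regular. Then $\q(S)$ attains its minimum $\q_*$ among them, and
\begin{equation}\label{e:expansion}
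\Psi(\eps)=2\ell+\tfrac14\q_*\,\eps^2+o(\eps^2).
\end{equation}
Let $(K_j,E_j)$ be minimizers of $\Psi(\eps_j)$, with $\eps_j\to0$. Along a subsequence there are a Plateau minimizer $S$ with $\q(S)=\q_*$, and an optimal profile $h$ on $S$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item $K_j$ is a two-sheeted graph converging to $S$ in $C^1$ up to the wire, and $E_j$ is the region between the sheets. The thickness $h_j\colon S\to[0,\infty)$, defined in Section \ref{s:graphs}, satisfies $h_j/\eps_j\to h$ uniformly.
\item Over $\{h_j>0\}$ the sheets are smooth, meet $\pa W$ orthogonally, and have constant mean curvature $\lambda_j=(\frac12\q_*+o(1))\eps_j$.
\item If $\q_*>0$, or if $\q_*=0$ and $S$ is connected, then $\min_Sh>0$. Hence $(K_j,E_j)$ is not collapsed for large $j$.
\item If $\q_*<0$, then $S$ is one-sided, $h$ solves the obstacle problem $Lh=|\q_*|\,1_{\{h>0\}}$, and
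\[
\Ha^{d-1}(K_j\setminus\overline E_j)\to\Ha^{d-1}(\{h=0\}).
\]
\end{enumerate}
Finally, if {\rm(L)} holds, then for small $\eps$ we have $\psi(\eps)=\Psi(\eps)$, and the generalized minimizers of \eqref{e:psi} are exactly the minimizers of \eqref{e:Psi}.
\end{theorem}

Neither uniqueness nor strict stability is assumed here. When $S$ is unique, collapsing is decided by a linear problem, except in degenerate cases.

\begin{corollary}\label{c:criterion}
Assume that \eqref{e:plateau} has a unique minimizer $S$, that $S$ is regular, and that {\rm(L)} holds. Assume that $Q_S$ is nondegenerate on functions, let $T$ solve
\[
-LT=1\ \text{ in }S,\qquad\pa_nT+k_WT=0\ \text{ on }\pa S,
\]
where $n$ is the outer conormal, and assume $\max_ST\ne0$. If $T>0$, or if $T<0$ and $Q_S$ has index one on functions, then for small $\eps$ all generalized minimizers are classical. In all other cases, for small $\eps$ they are all collapsed and no classical minimizer exists.
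\end{corollary}

\begin{remark}
The curves in Theorem \ref{t:counter} are $(2,N)$ torus knots, and knotting is necessary. For an unknotted curve and the class $\C_1$, regularity of the Plateau minimizers and (L) do exclude collapsing; see Appendix \ref{s:app}. The choice of the class also matters. For the class of all noncontractible loops, used in \cite{BSV}, a one-sided surface does not span a tube around a curve, because twice a side-reversing loop can be pushed off it.
\end{remark}

\paragraph{Main difficulties} There are three.
\begin{itemize}
\item \emph{Global minimality.} We need a surface which beats all spanning sets, singular ones included, although its double cover is unstable. A calibration would also apply to the double cover, so it cannot be used.
\item \emph{Thin wires.} Smoothness and uniqueness must persist up to a wall whose curvature is of order $1/\delta$.
\item \emph{No a priori pressure bound.} The mean curvature of $\pa E$ is not known in advance to be bounded as $\eps\to0$, and the inequality $\Psi\ge2\ell$ is false in general.
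\end{itemize}

\subsection{Strategy of the proof}

In Section \ref{s:aux} we show that minimizers are graphs. The volume penalization and the reduction to the outer air region follow \cite{BSV}. We first confine the film near $S$ using cup competitors, as in \cite{DGM,KMS}. We then minimize with an obstacle, as in White \cite{W}, on the double cover of a neighborhood of $S$. The comparison that decouples the two faces is taken from \cite{MNR}. In Section \ref{s:obstacle} we expand the area around the middle surface of the film and prove Theorem \ref{t:limit}.

In Section \ref{s:band} we bend a long strip of the helicoid into a M\"obius band, and tune its width so that the double cover is marginally stable. Barriers built from the helicoid--catenoid family force every stationary competitor to lie in this band. Since the band is one-sided, it remains minimizing when slightly enlarged, while its double cover becomes unstable. The liquid then has negative pressure, and it withdraws from a thin finger that we attach to the band. The instability of helicoidal strips, and its frustration on nonorientable strips, were studied in the physics literature by Boudaoud--Patr\'icio--Ben Amar \cite{BPB} and Machon--Alexander--Goldstein--Pesci \cite{MAGP}.

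In Section \ref{s:thick} we pass from curves to tubes, using angular coordinates around the wire as in \cite{BSV}, and prove Theorem \ref{t:counter}.

\section{Two auxiliary variational problems}\label{s:aux}

In this section and the next, all Plateau minimizers are assumed to be regular.

\subsection{Films given by graphs}\label{s:graphs}

For a hypersurface $S$, let $\wS$ be the set of pairs $(x,\nu)$ with $\nu$ a unit normal at $x\in S$, and let $\tau(x,\nu)=(x,-\nu)$. Functions on $S$ are identified with the $\tau$-even functions on $\wS$, and normal fields with the $\tau$-odd ones.

Let $S$ be a Plateau minimizer. On the corresponding double cover of a neighborhood of $S$, extend $\nu$ to a vector field which is tangent to $\pa\Omega$ and changes sign under the deck transformation. Its flow gives a two-to-one covering
\[
\Phi\colon\wO:=\wS\times(-s_0,s_0)\to\overline\Omega
\]
of a neighborhood of $S$ in $\overline\Omega$. The deck transformation is $\tau(p,s)=(\tau p,-s)$, and $\pa_s\Phi=\nu$ at $s=0$. We give $\wO$ the pulled-back metric. After reparametrizing the fibers, we may assume that its volume form is $d\Ha^{d-1}ds$.

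Let $\A(u)$ be the area of the graph $\{s=u\}$ of $u\in C^1(\wS)$. Write
\[
u=m+\tfrac12h,\qquad m=\tfrac12(u-u\circ\tau),\qquad h=u+u\circ\tau .
\]
When the \emph{thickness} $h$ is nonnegative, set
\[
K_u=\Omega\cap\Phi(\{s=u\}),\qquad E_u=\Omega\cap\Phi(\{-u\circ\tau<s<u\}).
\]
The graph of an odd function covers twice a hypersurface isotopic to $S$, and this hypersurface is spanning. Hence
\begin{equation}\label{e:odd}
\A(m)\ge2\ell\qquad\text{for every odd Lipschitz }m,
\end{equation}
and $(K_u,E_u)$ is admissible. Where $h>0$, the two sheets belong to $\pa^*E_u$. At interior points where $h=0$ they are tangent, so $E_u$ has density zero. Therefore
\[
\F(K_u,E_u)=\A(u),\qquad|E_u|=\int_Sh .
\]
Since $\A(u)=\A(-u\circ\tau)$, the functional $I_m(h):=\A(m+h/2)$ is even in $h$. The bilinear form $2D^2I_m(h)$ is of the type
\begin{equation}\label{e:form}
\B(g,\zeta)=\int\big(\mathbf a\nabla g\cdot\nabla\zeta+\mathbf b\cdot\nabla(g\zeta)+\mathbf c\,g\zeta\big),
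\end{equation}
with coefficients on $S$ that depend continuously, in the uniform norm, on $(m,h)\in C^1$. At $(m,h)=(0,0)$ we have $\mathbf a=\mathrm{Id}$, and $\B=Q_S$ by the second variation formula. As $\|u\|_{C^1}\to0$ we thus have
\begin{equation}\label{e:taylor}
\A(u)=\A(m)+\tfrac14Q_S(h)+o(1)\|h\|^2_{H^1}\ge2\ell+c\|h\|_{H^1}^2-C\|h\|_{L^1}^2 ,
\end{equation}
where we used \eqref{e:odd} and the trace and interpolation inequalities. Taking $m=0$ and $h=\eps\zeta$, with $\zeta$ smooth and almost optimal in \eqref{e:q}, gives
\begin{equation}\label{e:upper}
\limsup_{\eps\to0}\frac{\Psi(\eps)-2\ell}{\eps^2}\le\frac{\q(S)}4\qquad\text{for every Plateau minimizer }S.
\end{equation}

\subsection{Penalization and confinement}

The first auxiliary problem is
\begin{equation}\label{e:pen}
\inf\big\{\F(K,E)+\eps-|E|\ :\ (K,E)\text{ is admissible},\ |E|\le\eps\big\}\ \le\ \Psi(\eps).
\end{equation}

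\begin{lemma}\label{l:exist}
For small $\eps$, problem \eqref{e:pen} has minimizers, and they satisfy $|E|>0$.
\end{lemma}

\begin{proof}
It suffices to show that $\Psi$ is lower semicontinuous at every $t>0$. Indeed, $\Psi$ is continuous at $0$, and $\Psi(0)+\eps>\Psi(\eps)$ by \eqref{e:upper}.

Let $(K_i,E_i)$ be bounded minimizers with volumes $t_i\to t$ and bounded energy. If $t_i<t$, add a distant ball of volume $t-t_i$. If $t_i>t$, fix a small $r>0$. At least half of the volume of $E_i$ lies at distance more than $3r$ from $W$. Summing the relative isoperimetric inequality over cubes of diameter $r$, we find a ball $B_r(x_i)\Subset\Omega$ with $|E_i\cap B_r(x_i)|\ge c(r)>0$. For large $i$, a smaller concentric ball $B$ has $|E_i\cap B|=t_i-t$. No loop of $\C$ is contractible, because $\ell<\infty$. So the pair $((K_i\setminus B)\cup\pa B,\,E_i\setminus\overline B)$ is admissible, and $\Psi(t)\le\Psi(t_i)+Cr^{d-1}$.
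\end{proof}

Let now $(K_j,E_j)$ minimize \eqref{e:pen} with $\eps=\eps_j\to0$. These pairs also minimize $\Psi(|E_j|)$, so we may assume \eqref{e:conv}. Since $\mu_j(\Omega)\to2\ell$, the mass of $\mu_j$ outside any neighborhood of $S$ tends to zero.

\begin{lemma}\label{l:confine}
Every neighborhood of $S$ contains $K_j\cup E_j$ for large $j$.
\end{lemma}

\begin{proof}
Fix a small $r$. Consider a ball $B_r=B_r(x)$, at distance at least $r$ from $S$, which is either contained in $\Omega$ or centered on $\pa\Omega$. It suffices to prove that $K_j\cup E_j$ misses $B_{r/2}$ for large $j$, uniformly in $x$. The sets $G_\rho=B_\rho\cap\Omega$, $\rho\le r$, are simply connected and satisfy a uniform relative isoperimetric inequality.

The relative perimeters of the components of $G_r\setminus(K_j\cup E_j)$ add up to at most $\mu_j(G_r)=o(1)$, and $|E_j|=o(1)$. So one component $U$ satisfies $|G_r\setminus U|=o(1)$. For $\rho\in(r/2,r)$ set
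\[
K'=(K_j\setminus B_\rho)\cup\big((\Omega\cap\pa B_\rho)\setminus U\big),\qquad E'=E_j\setminus\overline B_\rho .
\]
This pair is admissible. Indeed, suppose that $\gamma\in\C$ avoids $K'\cup E'$. Then $\gamma$ is not contained in $G_r$, and it meets $\pa B_\rho$ only in $U$. By compactness, only finitely many of its arcs in $B_\rho$ meet $K_j\cup E_j$. Replacing them by paths in $U$ gives a homotopic loop that avoids $K_j\cup E_j$, which is impossible.

Let $V(\rho)=|G_\rho\setminus U|$. The isoperimetric inequality and minimality give, for a.e.\ $\rho\in(r/2,r)$,
\[
c\,V(\rho)^{(d-1)/d}\le\mu_j(G_\rho)\le2V'(\rho)+V(\rho).
\]
Since $V(r)=o(1)$, this forces $V(3r/4)=0$ for large $j$. Then $\mu_j(G_{r/2})=0$ and $|E_j\cap B_{r/2}|=0$.
\end{proof}

\subsection{Reduction to a single set and regularity}

\begin{proposition}\label{p:graph}
For large $j$ we have $|E_j|=\eps_j$ and $(K_j,E_j)=(K_{u_j},E_{u_j})$, where $u_j\to0$ in $C^1(\wS)$.
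\end{proposition}

\begin{proof}
Let $P$ denote perimeter in the interior of $\wO$. Since $S$ meets $\pa W$ orthogonally, the normal derivative of $s$ on the wall $\pa\wS\times(-s_0,s_0)$ vanishes at $s=0$. So there is a smooth $\tau$-invariant $\chi$ such that $\sigma=se^\chi$ has zero normal derivative on the wall. We may assume $\nabla\sigma\ne0$. By Lemma \ref{l:confine}, the lift of $K_j\cup E_j$ lies in $\{|\sigma|<\eta_j\}$ for some $\eta_j\to0$. Put $O=\{\sigma>\eta_j\}$. The second auxiliary problem is to minimize
\[
\G(U)=P(U)+|\vol(U)-\eps_j|,\qquad\vol(U):=\tfrac12|\wO|-|U|,
\]
among the sets with $O\subset U\subset\wO$ and $|U\cap\tau U|=0$. Minimizers exist by the direct method.

\step{Step 1. Minimizers of $\G$ are graphs.}
Let $U$ be a minimizer. Let $F\Delta U\Subset B$, where $B\subset\{|s|<s_0/2\}$ is a ball of small fixed radius, possibly meeting the wall, which is disjoint from $\tau B$. We claim that
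\begin{equation}\label{e:almost}
P(U)\le P(F)+C|F\Delta U|,
\end{equation}
with $C$ independent of $j$. The unit field $\nabla\sigma/|\nabla\sigma|$ is tangent to the wall and has bounded divergence. The divergence theorem and the submodularity of $P$ therefore give
\[
P(F\cup O)\le P(F)+C|O\setminus F|,\qquad P(F\setminus\tau O)\le P(F)+C|F\cap\tau O| .
\]
If $F\subset U$, the competitor $F\cup O$ proves \eqref{e:almost}.

If $F\supset U$, let $F'$ minimize $P$ among the sets with $U\subset F'\subset F\setminus\tau O$. Then $P(F')\le P(F'\setminus\tau U)$. From $P(F'\setminus\tau U)+P(\tau U\setminus F')\le P(F')+P(\tau U)$ we obtain $P(\tau U\setminus F')\le P(\tau U)$. With $G=F'\setminus U$, the set $U'=(U\setminus\tau G)\cup G$ is a competitor for $\G$, and
\[
P(U')=P(F')+P(\tau U\setminus F')-P(\tau U)\le P(F')\le P(F)+C|F\setminus U| .
\]
This proves \eqref{e:almost} when $F\supset U$. The general case follows by submodularity, using $F\cap U$ and $F\cup U$.

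By \eqref{e:almost}, $\pa U$ has uniformly bounded generalized mean curvature with respect to vector fields tangent to the wall. As $j\to\infty$ it converges to $\{s=0\}$ with multiplicity one; see \cite[Chapter 21]{M}. The regularity theorems of Allard \cite{A} and Gr\"uter--Jost \cite{GJ} state that such convergence holds in $C^{1,\alpha}$, in the interior and up to the wall respectively. So $U=\{s>u\}$ with $\|u\|_{C^1}=o(1)$. Moreover $h=u+u\circ\tau\ge0$ and $\vol(U)=\int_Sh$.

\step{Step 2. The film separates $O$ from $\tau O$.}
Remove the lift of $K_j\cup E_j$ from the interior of $\wO$, and let $U_j$ be the union of the remaining components that meet $O$. Suppose that $U_j\cap\tau U_j\ne\emptyset$. Then a path in $U_j$, lying over some component $S_0$ of $S$, joins the levels $s=\pm s_0/2$. These two levels are free of film. Adding paths in them, we see that every fiber $\Phi(\{p\}\times[-s_0/2,s_0/2])$ over the interior of $S_0$ is homotopic, with fixed endpoints, to a path avoiding $K_j\cup E_j$.

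By minimality $S\setminus S_0$ is not spanning, so some $\gamma\in\C$ avoids it. After a homotopy, $\gamma$ meets $\Phi(\{|s|\le s_0/2\})$ only along finitely many such fibers. Replacing them yields a loop of $\C$ that avoids $K_j\cup E_j$, a contradiction. Thus $U_j$ is a competitor for $\G$.

\step{Step 3. Comparison of the two problems.}
Let $D$ be the union of the components that are not in $U_j\cup\tau U_j$. It lies in $\{|\sigma|\le\eta_j\}$, so $P(D)\ge2|D|$ for large $j$, by Poincar\'e's inequality along the fibers. A point lies in the reduced boundary of at most two of the disjoint sets $U_j,\tau U_j,D,\Phi^{-1}(E_j)$. Hence $2P(U_j)+P(D)\le2\F(K_j,E_j)$. Also, $\vol(U_j)=|E_j|+|D|/2$. For any minimizer $U=\{s>u\}$ of $\G$ it follows that
\begin{equation}\label{e:chain}
\G(U)\le\G(U_j)\le\F(K_j,E_j)+\eps_j-|E_j|-\tfrac12|D|\le\Psi(\eps_j).
\end{equation}
Let $v=\int_Sh=o(1)$. By \eqref{e:taylor}, \eqref{e:upper} and \eqref{e:chain},
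\[
c\|h\|_{H^1}^2+|v-\eps_j|\le C(v^2+\eps_j^2).
\]
So $v/\eps_j\to1$ and $\|h\|_{H^1}\le C\eps_j$. The even function $t\mapsto I_m(th)$ has second derivative $O(\eps_j^2)$ on $[-2,2]$. Therefore
\[
\Psi(\eps_j)\le I_m(\eps_jh/v)\le\A(u)+C\eps_j|v-\eps_j|\le\G(U)-\tfrac12|v-\eps_j| .
\]
Thus $v=\eps_j$, $|D|=0$, and equality holds throughout \eqref{e:chain}. In particular $U_j$ minimizes $\G$, so $U_j=\{s>u_j\}$ up to a null set and $|E_j|=\eps_j$. Then $E_j=E_{u_j}$ almost everywhere, $K_{u_j}\subset K_j$, and the two pairs have the same energy. By our normalization they coincide.
\end{proof}

Since the sequence was arbitrary, the value of \eqref{e:pen} is $\Psi(\eps)$ for all small $\eps$. So every minimizer of \eqref{e:Psi} also minimizes \eqref{e:pen}, and \emph{Proposition \ref{p:graph} applies to minimizers of \eqref{e:Psi}}.

\section{The limiting obstacle problem}\label{s:obstacle}

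We need two standard facts on obstacle problems: nondegeneracy (compare \cite{C}) and the Lewy--Stampacchia inequality. We prove the versions we use. Below, $\B$ is a form of type \eqref{e:form} with bounded coefficients and uniformly elliptic $\mathbf a$.

\begin{lemma}\label{l:nondeg}
Let $g\in H^1(B_1)$ be nonnegative, where $B_1\subset\R^n$. Suppose that, for some $\beta>0$,
\[
\B(g,\zeta^2g)\le-\beta\int\zeta^2g\qquad\text{for all }\zeta\in C_c^\infty(B_1).
\]
There is $\gamma>0$, depending only on $n$, $\beta$ and the bounds on the coefficients, such that $\|g\|_{L^2(B_1)}\le\gamma$ implies $g=0$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $r_k=\frac12+2^{-k-1}$ and $Y_k=\int_{B_{r_k}}g^2$, and let $\zeta$ be a cutoff between $B_{r_{k+1}}$ and $B_{r_k}$. By hypothesis, $f=\zeta^2g$ satisfies $\|\nabla f\|_2^2+\|f\|_1\le C4^kY_k$. Nash's inequality $\|f\|_2^{2+4/n}\le C\|\nabla f\|_2^2\|f\|_1^{4/n}$ gives $Y_{k+1}\le C(4^kY_k)^{(n+4)/(n+2)}$. Hence $Y_k\to0$ if $Y_0$ is small.
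\end{proof}

\begin{lemma}\label{l:LS}
Let $g\in H^1(S)$ with $g\ge0$ and $\int g=1$. Suppose that $\B(g,\zeta-g)\ge0$ for all smooth $\zeta\ge0$ with $\int\zeta=1$, and set $q=\B(g,g)$. Then, for $\zeta\in H^1(S)$,
\begin{gather}
\B(g,\zeta)=q\int\zeta\qquad\text{if }|\zeta|\le Cg,\label{e:compl}\\
q\int\zeta\le\B(g,\zeta)\le q\int_{\{g>0\}}\zeta\qquad\text{if }\zeta\ge0.\label{e:LS}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{e:LS} is the hypothesis. Applied to $Cg\pm\zeta$, it gives \eqref{e:compl}. For smooth $\zeta\ge0$, test \eqref{e:compl} with $\zeta\min(g/\theta,1)$ and let $\theta\downarrow0$. The terms containing the derivative of the minimum are
\[
\frac1\theta\int_{\{g<\theta\}}\zeta\,(\mathbf a\nabla g\cdot\nabla g+g\,\mathbf b\cdot\nabla g)\ge-C\int_{\{0<g<\theta\}}|\nabla g|\to0 .
\]
The other terms converge to $\B(g,\zeta)$.
\end{proof}

\begin{lemma}\label{l:profile}
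Every optimal profile $h$ is continuous on $S$ and solves
\begin{equation}\label{e:obstacle}
-Lh=\q(S)\,1_{\{h>0\}}\ \text{ in }S,\qquad\pa_nh+k_Wh=0\ \text{ on }\pa S.
\end{equation}
If $\q(S)>0$, or if $\q(S)=0$ and $S$ is connected, then $\min_Sh>0$. If $\q(S)<0$, then almost every point of $\{h=0\}$ is interior to this set.
\end{lemma}

\begin{proof}
Lemma \ref{l:LS} applies with $\B=Q_S$. So $h$ satisfies the boundary condition, $Lh$ is bounded, and $h\in W^{2,p}$ for all $p<\infty$. Since $Lh=0$ almost everywhere on $\{h=0\}$, \eqref{e:obstacle} follows. If $\q(S)\ge0$, then \eqref{e:LS} gives $-Lh=\q(S)$ everywhere. Positivity then follows from the strong maximum principle and Hopf's lemma. Finally, at almost every $x_0\in\{h=0\}$ we have $h(x)=o(|x-x_0|^2)$. If $\q(S)<0$, then by \eqref{e:compl} Lemma \ref{l:nondeg} applies in coordinates to $r^{-2}h(x_0+r\,\cdot)$ for small $r$.
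\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
By Proposition \ref{p:graph}, along a subsequence the minimizers are given by $u_j=m_j+h_j/2\to0$ in $C^1(\wS)$. Set $g_j=h_j/\eps_j$.

\step{Step 1. The energy.}
By \eqref{e:taylor} and \eqref{e:upper}, $g_j$ is bounded in $H^1$. We may assume $g_j\rightharpoonup h$, with $h\ge0$ and $\int h=1$. For every Plateau minimizer $S'$ we have
\[
\q(S)\le Q_S(h)\le Q_S(g_j)+o(1)\le4\,\frac{\Psi(\eps_j)-2\ell}{\eps_j^2}+o(1)\le\q(S')+o(1).
\]
So $\q(S)=\q_*$, $h$ is optimal, and $Q_S(g_j)\to\q_*$. As the sequence $\eps_j$ is arbitrary, \eqref{e:expansion} follows.

\step{Step 2. The equation for the thickness.}
Let $\B_j=2\int_0^1D^2I_{m_j}(th_j)\,dt$. Its coefficients converge uniformly to those of $Q_S$. Since $I_{m_j}$ is even,
\begin{equation}\label{e:DI}
DI_{m_j}(h_j)[\zeta]=\tfrac12\eps_j\B_j(g_j,\zeta).
\end{equation}
We vary $h_j$ toward $\eps_j\zeta$, keeping $m_j$ fixed. This shows that Lemma \ref{l:LS} applies to $\B_j$ and $g_j$, with $q_j=\B_j(g_j,g_j)\to\q_*$. By \eqref{e:LS}, $g_j$ solves a conormal problem with uniformly bounded coefficients and right-hand side. The De Giorgi--Nash estimates up to the boundary give $g_j\to h$ uniformly, which is (i).

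Over $\{h_j>0\}$, variations of $u_j$ are restricted only by the volume. So the graph has constant mean curvature $\lambda_j$, meets the wall orthogonally, and is smooth by elliptic regularity. By \eqref{e:compl} and \eqref{e:DI}, $\lambda_j=\frac12q_j\eps_j$. This proves (ii), and (iii) follows from (i) and Lemma \ref{l:profile}.

\step{Step 3. The dry part.}
Let $\q_*<0$. Then $S$ is one-sided, because it is stable. Take an interior ball on which $h=0$. By \eqref{e:compl} and Lemma \ref{l:nondeg}, $g_j$ vanishes on the concentric ball of half the radius for large $j$. By Lemma \ref{l:profile}, these smaller balls cover almost all of $\{h=0\}$. On compact subsets of $\{h>0\}$ we have $g_j>0$ for large $j$. This proves (iv).

\step{Step 4. Boundary spanning.}
Assume (L). A loop that avoids a set $K_u$ either avoids $K_u\cup E_u$, or lies in $E_u$ and is homotopic into $S$. In neither case does it belong to $\C$, so $K_u$ is spanning. We can approximate $u_j$ in $C^1$ by smooth functions with positive thickness and the same volume. These give competitors for \eqref{e:psi}, so $\psi(\eps_j)\le\A(u_j)=\Psi(\eps_j)$. The last assertion follows.
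\end{proof}

\begin{proof}[Proof of Corollary \ref{c:criterion}]
We have $Q_S(T,\zeta)=\int\zeta$ for all $\zeta$. If $T\ge0$, then $T>0$ by the maximum principle and Hopf's lemma. Testing with a nonnegative first eigenfunction shows that $Q_S$ is positive definite, so $\q(S)>0$.

If $T<0$, then $Q_S(T)=\int T<0$, and the $Q_S$-orthogonal complement of $T$ consists of the functions with mean zero. If the index is one, $Q_S$ is positive definite on this complement. The positive function $T/\int T$ is then the only optimal profile. In both cases Theorem \ref{t:limit} shows that the minimizers are classical.

In the remaining cases $T$ changes sign, or $T<0$ and the index is at least two. Then no multiple of $T$ is an optimal profile. Let $h$ be optimal. If $\q(S)\ge0$, or if $\{h=0\}$ is null, Lemma \ref{l:profile} gives $-Lh=\q(S)$, so $h=\q(S)T$, a contradiction. Hence $\q(S)<0$ and $\Ha^{d-1}(\{h=0\})>0$, and Theorem \ref{t:limit}(iv) applies.
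\end{proof}

\section{A minimizing M\"obius band with unstable double cover}\label{s:band}

In this section $d=3$ and the wire is a curve. We use the following maximum principle \cite{SW}. If the support of a stationary varifold lies locally in a smooth region, it cannot touch the boundary at a point where the region is strictly mean convex.

\subsection{Helicoidal barriers}

Consider the metric $g_\kappa=dx^2+dy^2+(1+\kappa x)^2dz^2$. For $N$ odd, $R=N/2$ and $\kappa=1/R$, the map
\begin{equation}\label{e:cover}
(x,y,z)\mapsto\big((R+x)\cos(z/R),\,(R+x)\sin(z/R),\,y\big)
\end{equation}
is a local isometry from $\{x>-R\}$ into Euclidean space. Its deck group is generated by $z\mapsto z+\pi N$. We use the twisted coordinates $(\xi,\eta,z)$ defined by
\[
x+iy=e^{iz}(\xi+i\eta),
\]
in which the helicoid is $\{\eta=0\}$. Let $H_\kappa(f)$ be the $g_\kappa$-mean curvature of the graph $\eta=f(\xi,z)$, positive when the subgraph is strictly mean convex. The functions $f$ below are $2\pi$-periodic in $z$. The maps $(x,y,z)\mapsto(x,y,z+\pi)$ and $(x,y,z)\mapsto(x,-y,-z)$ are isometries of $g_\kappa$. So $H_\kappa$ commutes with the two operations
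\begin{equation}\label{e:sym}
f\mapsto-f(-\xi,z+\pi),\qquad f\mapsto-f(\xi,-z).
\end{equation}
Setting $\xi=\sinh\sigma$, the Jacobi operator of the helicoid is
\[
DH_0(0)f=-\frac1{\cosh^2\sigma}\Big(\pa_\sigma^2+\pa_z^2+\frac2{\cosh^2\sigma}\Big)\frac f{\cosh\sigma}.
\]
The operator $-\pa_\sigma^2-2\cosh^{-2}\sigma$ on $\R$ has ground state $1/\cosh\sigma$, with eigenvalue $-1$. Hence, on a strip $|\xi|\le b$, a Jacobi field with constant boundary values has no nonzero Fourier modes in $z$. It is then a linear combination of
\begin{equation}\label{e:jacobi}
\xi\qquad\text{and}\qquad J(\xi)=\cosh\sigma-\sigma\sinh\sigma .
\end{equation}
The zeros of $J$ are simple and equal $\pm a_*$, where $a_*=\sinh\sigma_*$ and $\sigma_*\tanh\sigma_*=1$. Note that
\[
a_*=\min_{\sigma>0}\frac{\cosh\sigma}\sigma\in(1,\tfrac85).
\]
For $f=f(\xi)$ the $g_0$-area element is $\sqrt{1+f'^2+(\xi+ff')^2}$, and $H_0(f)$ is a positive multiple of
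\[
\mathcal M(f)=-f''-\frac{(1+f'^2)(f-\xi f')}{1+\xi^2+f^2}.
\]

\begin{lemma}\label{l:barriers}
For $c>0$, the even solution $f_c$ of $\mathcal M(f)=0$ with $f(0)=c$ is smooth and concave up to its first zero $a_c$, and $a_c>a_*$. Its graph lies in $\{\xi^2+\eta^2\ge c^2\}$, and $\liminf_{c\to0}c^{-3}f_c(a_*)>0$.
\end{lemma}

\begin{proof}
The equation says that the curvature of the graph at a point $p$ is $p\cdot n/(1+|p|^2)$, where $n$ is the upward normal. Consider the curve
\[
\eta+i\xi=e^{ict}(c\cosh t+i\sinh t).
\]
Its velocity is $i(1+c^2)\cosh t\,e^{ict}$, so $n=e^{ict}$ and its curvature is $c/((1+c^2)\cosh t)$. Also $p\cdot n=c\cosh t$ and $1+|p|^2=(1+c^2)\cosh^2t$. Thus for $|ct|<\pi/2$ it is the graph of $f_c$, which is concave, and $|p|\ge c$.

Since $\eta<0$ at $ct=\pi/2$, the first zero $t_c$ of $\eta$ has $\alpha:=ct_c<\pi/2$. There $a_c\sin\alpha=p\cdot n=c\cosh t_c$. Hence
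\[
a_c=\frac{\cosh t_c}{t_c}\,\frac\alpha{\sin\alpha}\ge a_*\frac\alpha{\sin\alpha}>a_* .
\]
By concavity, $f_c(a_*)\ge c(1-a_*/a_c)\ge c\,(1-\alpha^{-1}\sin\alpha)$. Finally $t_c\to\sigma_*$ as $c\to0$, because $\eta/c\to\cosh t-t\sinh t$.
\end{proof}

\subsection{The critical band}

Since $J(2)\ne0$, the Dirichlet problem for $DH_0(0)$ on $\{|\xi|\le2\}$ is invertible. For small $\kappa$, the implicit function theorem gives a unique small $v_\kappa$ with $H_\kappa(v_\kappa)=0$ and $v_\kappa(\pm2,\cdot)=0$. It is smooth in all variables, $v_0=0$, and by uniqueness it is invariant under \eqref{e:sym}.

For $\kappa=2/N$ and $b\le2$, the graph of $v_\kappa$ over $\{|\xi|\le b\}$ therefore projects under \eqref{e:cover} to an embedded minimal M\"obius band $M_b\subset\R^3$. Its area is at most $CN$. Its boundary is a $(2,N)$ torus knot, which has linking number $\pm N$ with the core of the band.

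\begin{proposition}\label{p:critical}
For every large odd $N$ there is $a\in(1,\frac85)$ such that $M=M_a$ has the following properties.
\begin{enumerate}[\rm(i)]
\item The first Dirichlet eigenvalue of $-L$ on the double cover $\widetilde M$ is zero.
\item Every integral varifold which is stationary in $\R^3\setminus\pa M$ and has mass at most $\Ha^2(M_2)$ is supported in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1. Choice of the width and local barriers.}
For $(\kappa,a,t)$ near $(0,a_*,0)$ we look for $w\in C^{2,\alpha}$ on $\{|\xi|\le a\}$ and $\beta\in\R$ such that
\begin{equation}\label{e:IFT}
H_\kappa(v_\kappa+w)=t^5,\qquad w(\pm a,\cdot)=\beta,\qquad\frac1{2\pi}\int_0^{2\pi}w(0,z)\,dz=t .
\end{equation}
At $(0,a_*,0)$ the linearization in $(w,\beta)$ is Fredholm of index zero. It is injective by \eqref{e:jacobi}: the last condition excludes $J$, and the equality of the two boundary values excludes $\xi$. After rescaling $\xi$ to a fixed interval, we obtain a unique small solution, depending smoothly on $(\kappa,a,t)$. It vanishes at $t=0$. By the second symmetry in \eqref{e:sym}, $\beta$ is odd in $t$.

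For $\kappa=0$ and $t>0$, the function $f_t$ solves \eqref{e:IFT} with $t^5$ replaced by $0$. So $w=f_t+O(t^5)$, and by Lemma \ref{l:barriers}
\[
\pa_t\beta(0,a,0)=J(a),\qquad\pa_t^3\beta(0,a_*,0)>0 .
\]
Since $J'(a_*)\ne0$, there is $a=a(\kappa)\to a_*$ with $\pa_t\beta(\kappa,a(\kappa),0)=0$. We fix this width and write $w_t$ for the solution. Now $\beta$, $\pa_t\beta$ and $\pa_t^2\beta$ vanish at $t=0$. So there is $t_0>0$, independent of small $\kappa$, such that
\begin{equation}\label{e:beta}
w_t(\pm a,\cdot)=\beta>0\qquad\text{for }0<t\le t_0 .
\end{equation}
Taking $t_0$ small, and using $w=f_t+O(t^5)$ at $\kappa=0$, we also have $w_{t_0}\ge3c_1$ for some $c_1\in(0,1)$ and all small $\kappa$.

The Jacobi field $\pa_tw_t|_{t=0}$ vanishes at $\xi=\pm a$ and is $C^1$-close to $J$. So it is positive in the interior, which proves (i).

\step{Step 2. Global barriers.}
For $c\in[c_1,3]$, let $\hat f_c$ be the even solution of $\mathcal M(f)=\theta$ with $f(0)=c$. Fix $\theta>0$ small. By Lemma \ref{l:barriers} and continuous dependence, these functions exist and are positive on a common neighborhood of $[-a_*,a_*]$. There $\hat f_{c_1}\le2c_1$, and the graph of $\hat f_3$ lies above the disc of radius $2$. For small $\kappa$ we have
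\[
H_\kappa(v_\kappa+\hat f_c)>0\quad\text{on }\{|\xi|\le a\},\qquad\text{for all }c\in[c_1,3].
\]

\step{Step 3. Sliding.}
Let $X$ be the closure of the support of a varifold as in (ii). By the monotonicity formula, $X$ is within distance $C\sqrt N$ of $\pa M$. The tubes of radius less than $R/2=N/4$ around the circle of radius $R$ are strictly mean convex. Shrinking them, we see that for large $N$ the set $X$ lies in the tube of radius $\frac85$.

Lift $X$ by \eqref{e:cover}. The lift is periodic in $z$, so first contact points exist in the following arguments. For small $\kappa$ the tubes $\{\xi^2+(\eta-v_\kappa)^2\le r^2\}$, $1\le r\le\frac95$, are strictly mean convex. For $r>a$ they contain $\pa M$ in their interior. Hence
\[
X\subset\{\xi^2+(\eta-v_\kappa)^2\le a^2\}.
\]
In particular, $\eta=v_\kappa$ at the points of $X$ with $|\xi|=a$.

We have $\eta-v_\kappa<\hat f_3$ on $X$. Decrease $c$ from $3$ to $c_1$. A first contact of $X$ with the graph of $v_\kappa+\hat f_c$ cannot occur at $|\xi|=a$, where $\hat f_c>0$. It cannot occur at $|\xi|<a$ either, by the maximum principle. So $\eta-v_\kappa<\hat f_{c_1}<w_{t_0}$ on $X$. By \eqref{e:IFT} and \eqref{e:beta}, the same argument applies to $w_t$ as $t$ decreases to $0$. Thus $\eta\le v_\kappa$ on $X$. As $N$ is odd, the generator of the deck group changes the sign of $\eta-v_\kappa$. Therefore $\eta=v_\kappa$ on $X$.
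\end{proof}

We fix such an $N$. The first eigenfunction on the connected surface $\widetilde M$ is simple and even. So $\widetilde M$ has no nonzero odd Jacobi field vanishing on the boundary, and $M$ is strictly stable. This lets us go beyond the critical width.

\subsection{Beyond the critical width}

\begin{proposition}\label{p:beyond}
There is $b\in(a,2)$ such that every smooth compact M\"obius band $S$ with $M\subset S\subset M_b$ is strictly stable, and is the unique minimizer of \eqref{e:plateau} for $W=\pa S$ and $\C=\C_1$.
\end{proposition}

\begin{proof}
Strict stability follows from the continuity and monotonicity of Dirichlet eigenvalues. A loop disjoint from $S$ has even linking number with $\pa S$, so $S$ is spanning. Let $M\subset\Sigma_k\subset M_{a+1/k}$ be smooth M\"obius bands, and let $K_k$ be minimizers for the wires $\pa\Sigma_k$. We must show that $K_k=\Sigma_k$ for large $k$.

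We have $\Ha^2(K_k)\le\Ha^2(M)+o(1)$. By Proposition \ref{p:critical}(ii) and the constancy theorem, any varifold limit of $K_k$ in $\R^3\setminus\pa M$ is either $0$ or $M$ with multiplicity one. By monotonicity, $K_k$ lies in an $o(1)$-neighborhood of $M$. By Allard's theorem, over each compact subset of the interior of $M$, the set $K_k$ is eventually either empty or the normal graph of an odd function $\phi_k$, with $\phi_k\to0$ smoothly.

Call \emph{height} the distance from $M_2$. Let $\mathsf d$ be the signed distance from $\pa M$ in $M_2$, positive in $M$. Let $p(t)=t-Bt^2$ and $d_0=1/(8B)$. For $B$ large and every $\theta\in(0,d_0)$,
\[
p(\mathsf d+\theta)>0\quad\text{and}\quad L\,p(\mathsf d+\theta)<0\qquad\text{on the collar }\{-\theta/2\le\mathsf d\le d_0\}.
\]
So, for small $s>0$, the normal graphs of $s\,p(\mathsf d+\theta)$ on the two sides of the collar are strictly mean convex. Let $t_k$ be the maximal height of $K_k$ over $\{\mathsf d\ge d_0\}$, with $t_k=0$ if this part of $K_k$ is empty. We slide these graphs toward $M_2$. They never touch the wire, which has height zero. For large $k$, depending on $\theta$, we obtain
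\begin{equation}\label{e:height}
\text{height}\le t_k\,\frac{p(\mathsf d+\theta)}{p(d_0+\theta)}\qquad\text{on the part of }K_k\text{ over }\{\mathsf d\le d_0\}.
\end{equation}
Suppose that $t_k>0$ along a subsequence. By \eqref{e:height} and elliptic estimates, $\phi_k/t_k$ subconverges to a nonzero odd Jacobi field $\phi$ in the interior of $\widetilde M$. Letting $\theta\to0$ in \eqref{e:height} gives $|\phi|\le C\mathsf d$. This is impossible.

So $t_k=0$ for large $k$, and $K_k\subset M_2$ by \eqref{e:height}. By the constancy theorem, $K_k$ is a nonempty union of components of $M_2\setminus\pa\Sigma_k$. Being close to $M$, it equals $\Sigma_k$.
\end{proof}

For such a band $S$, let $Q^0_S(h)=\int_S(|\nabla h|^2-|A_S|^2h^2)$. Define $\q_0(S)$ as in \eqref{e:q}, with $Q_S^0$ and $H_0^1(S)$ in place of $Q_S$ and $H^1(S)$. We call the minimizers \emph{Dirichlet profiles}.

\begin{lemma}\label{l:finger}
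The band $S$ in Proposition \ref{p:beyond} can be chosen so that $\q_0(S)<0$ and all Dirichlet profiles vanish on a fixed disc in the interior of $S$.
\end{lemma}

\begin{proof}
Fix $a<a'<b$. By Proposition \ref{p:critical}(i) and strict domain monotonicity, the first Dirichlet eigenvalue of $-L$ on functions on $M_{a'}$ is negative. So $\q_0(M_{a'})=-\beta<0$. Fix a coordinate disc $B_1\Subset\operatorname{int}M_b\setminus M_{a'}$. Given $\omega>0$, attach to $M_{a'}$ a thin finger in $M_b$ which passes through the center of $B_1$. We obtain a smooth M\"obius band $S$ with $\Ha^2(S\cap B_1)\le\omega$ and $\q_0(S)\le-\beta$.

Let $h$ be a Dirichlet profile on $S$, extended by zero to $M_b$. Since $Q_S^0(h)<0$ and $\int h=1$, it is bounded in $H^1_0(M_b)$, hence in $L^4$, independently of $\omega$. Thus $\|h\|_{L^2(B_1)}\le C\omega^{1/4}$. The variations $(1+t\zeta^2)h$, normalized to have integral one, give
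\[
Q^0_S(h,\zeta^2h)=\q_0(S)\int\zeta^2h\le-\beta\int\zeta^2h\qquad\text{for all }\zeta\in C_c^\infty(B_1).
\]
For small $\omega$, Lemma \ref{l:nondeg} gives $h=0$ on $S\cap B_{1/2}$.
\end{proof}

\section{From curves to solid wires}\label{s:thick}

Fix $S$ as in Lemma \ref{l:finger}, and let $\Gamma=\pa S$.

\begin{proposition}\label{p:thick}
Let $\Gamma_k\to\Gamma$ smoothly and $\delta_k\downarrow0$. For large $k$, problem \eqref{e:plateau} for $I_{\delta_k}(\Gamma_k)$ and $\C_1$ has a unique minimizer $S_k$. It is a regular, strictly stable M\"obius band, and $S_k\to S$ smoothly away from $\Gamma$. Moreover $\q(S_k)\to\q_0(S)$, and optimal profiles on $S_k$ subconverge in $L^2_{\rm loc}(S\setminus\Gamma)$ to Dirichlet profiles on $S$.
\end{proposition}

\begin{proof}
Near $\Gamma$ we use the coordinates $(s,x,y)\mapsto\gamma(s)+xe_1(s)+ye_2(s)$. Here $\gamma$ parametrizes $\Gamma$, and $(e_1,e_2)$ is an orthonormal normal frame with $e_1$ the inner conormal of $S$. Write $x+iy=\rho e^{i\vartheta}$. We choose converging coordinates of the same kind for $\Gamma_k$, and identify them with those of $\Gamma$ by diffeomorphisms of $\R^3$ that converge smoothly to the identity. Then the wire is $\{\rho\le\delta_k\}$, and the metric is flat and converges smoothly to the Euclidean one. In these metrics $\nabla\rho=\pa_\rho$.

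Let $S_k$ be any minimizer. It is stationary for vector fields tangent to the wire.

\step{Step 1. Convergence away from $\Gamma$.}
We have $\Ha^2(S_k)\le\Ha^2(S)+o(1)$. Any varifold limit of $S_k$ is integral and stationary in $\R^3\setminus\Gamma$. By monotonicity the supports converge locally in the Hausdorff sense, so the limit support meets every loop of $\C_1$. By Proposition \ref{p:beyond}, the limit is $S$ with multiplicity one. Allard's theorem gives smooth convergence away from $\Gamma$.

Choose $r_k\to0$ so slowly that $\delta_k=o(r_k)$ and that, in $\{\rho\ge r_k/2\}$, the set $S_k$ is a graph over $S$ with $C^1$ norm $o(r_k^2)$.

\step{Step 2. Near the wire, $S_k$ lies in a thin wedge.}
We first note that
\begin{equation}\label{e:inward}
\int_{S_k}\diver_{S_k}X\le0\qquad\text{if }X\in C^1_c\text{ and }X\cdot\nabla\rho\ge0\text{ on }\{\rho=\delta_k\}.
\end{equation}
Indeed, let $\chi$ be a nonincreasing cutoff with $\chi(0)=1$. The field $X-\chi((\rho-\delta_k)/t)(X\cdot\nabla\rho)\nabla\rho$ is tangent to the wire. Testing stationarity with it and letting $t\downarrow0$ gives \eqref{e:inward}.

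The Hessian of $\rho^2$ has eigenvalues $2,2,O(\rho)$. So for a large constant $C_0$ the functions
\[
f=\pm y-\sqrt{r_k}\,x+C_0\rho^2
\]
have Hessian with trace at least $1$ on every $2$-plane in $\{\rho\le r_k\}$. On $S_k\cap\{\rho=r_k\}$ we have $|y|\le Cr_k^2$ and $x\ge r_k/2$, so $f<0$ there. Also $\rho\,\pa_\rho f=f+C_0\rho^2$. Hence \eqref{e:inward} applies to $X=f_+^2\nabla f$, cut off near $\{\rho=r_k\}$. As $\diver_{S_k}X\ge f_+^2$, we get $f\le0$. Thus
\begin{equation}\label{e:wedge}
|y|\le\sqrt{r_k}\,x\qquad\text{on }S_k\cap\{\rho\le r_k\}.
\end{equation}

\step{Step 3. Regularity up to the wire.}
For any ball $B$ of radius $r$, the part of $(S_k\setminus B)\cup\pa B\cup(S\cap B)$ outside the wire is spanning. So $\Ha^2(S_k\cap B)\le Cr^2$.

Take any $p_k\in\Gamma$ and $\sigma_k\in[\delta_k,r_k]$, and dilate by $1/\sigma_k$ about $p_k$. Along a subsequence, the wires converge to a straight cylinder of radius $\bar\delta\in[0,1]$. By \eqref{e:wedge}, the area bound and the constancy theorem, the films converge to the half-plane $\{y=0,\ x\ge\bar\delta\}$ with a constant integer multiplicity.

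This multiplicity is one. To see it, let $\chi$ be a radial cutoff supported in $B_{1/2}$, with integral one on planes through the origin, and consider
\[
\Theta_k(p,\sigma)=\sigma^{-2}\int_{S_k}\chi\Big(\frac{\,\cdot-p-2\sigma e_1(p)}\sigma\Big),\qquad p\in\Gamma,\quad\sigma\in[\delta_k,r_k].
\]
By the previous paragraph, the distance of $\Theta_k$ from $\Z$ tends to zero uniformly. Moreover $\Theta_k$ is continuous, and $\Theta_k(p,r_k)\to1$ by Step 1. So $\Theta_k\to1$ uniformly.

By \cite{A,GJ}, all these blow-ups converge locally in $C^1$ in $\{\frac12\le\rho\le4\}$, up to the cylinder if it meets this region. Hence $S_k\cap\{\rho\le r_k\}$ is a graph $\vartheta=\vartheta_k(s,\rho)$, with $|\vartheta_k|+\rho|\nabla\vartheta_k|\to0$ uniformly. By elliptic regularity, $S_k$ is a regular M\"obius band.

\step{Step 4. The second variation.}
Extend $\rho$ to a smooth positive function on $S\setminus\Gamma$. On the double cover of a neighborhood of $S\setminus\Gamma$, fix a vector field $Z$ with $Z\cdot\nu>0$ on $\wS$. We require that it changes sign under the deck transformation and equals $\pm\pa_\vartheta$ near $\Gamma$. In particular $Z$ is tangent to all the wires. Let $\A_k(w)$ be the area of the graph of $w$, taken along the flow of $Z$, over $D_k=\wS\cap\{\rho\ge\delta_k\}$. By Step 3, every minimizer is covered twice by the graph of an odd function $w_k$ with
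\begin{equation}\label{e:small}
\sup\big(|w_k|+\rho|\nabla w_k|\big)\to0 .
\end{equation}
Near $\Gamma$, the area element of a graph $\vartheta(s,\rho)$ is
\[
\sqrt{\big(|\gamma_k'|-\rho\,\kappa_k(s,\vartheta)\big)^2(1+\rho^2\vartheta_\rho^2)+\rho^2\big(\vartheta_s+\tau_k(s)\big)^2},
\]
where $\kappa_k$ and $\tau_k$ are the smoothly converging curvature and torsion coefficients of the frame. So $\A_k(w)=\int_{D_k}F_k(p,w,\rho\nabla w)$, where the $F_k(p,w,P)$ converge smoothly up to $\rho=0$. They are uniformly convex in $P$ near $0$, and $\pa^2_{ww}F_k$ and $\pa^2_{wP}F_k$ are $O(\rho)$.

Set $\|\zeta\|_k^2=\int_{D_k}(\zeta^2+\rho^2|\nabla\zeta|^2)$. We use Hardy's inequality
\[
\int_{\delta_k}^r\zeta^2\,d\rho\le2r\zeta(r)^2+4\int_{\delta_k}^r\rho^2\zeta_\rho^2\,d\rho .
\]
It gives $c,C,r_1>0$ such that, for any sequence satisfying \eqref{e:small} and large $k$,
\begin{equation}\label{e:garding}
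D^2\A_k(w_k)[\zeta,\zeta]\ge c\|\zeta\|_k^2-C\int_{\{\rho\ge r_1\}}\zeta^2 .
\end{equation}
If $\|\zeta_k\|_k\le C$, a subsequence converges weakly in $H^1_{\rm loc}$ to some $\zeta$. As $Z\cdot\nu$ is comparable to $\rho$, the function $\phi=\zeta\,Z\cdot\nu$ has $\nabla\phi,\ \phi/\rho\in L^2$. So $\phi\in H_0^1(\wS)$. When $\phi$ is even or odd,
\begin{equation}\label{e:lsc}
\liminf_{k\to\infty}D^2\A_k(w_k)[\zeta_k,\zeta_k]\ge2Q^0_S(\phi).
\end{equation}
Indeed, the principal term is nonnegative and lower semicontinuous. The other terms converge on $\{\rho\ge r\}$ and contribute $O(r)$ on $\{\rho<r\}$. The limit form is $2Q^0_S$ by the second variation formula, first for compactly supported functions and then by density.

\step{Step 5. Uniqueness and stability.}
Suppose that two distinct minimizers exist for infinitely many $k$. Then $D^2\A_k$ vanishes on their normalized difference $\zeta_k$ at some point of the segment joining them. By \eqref{e:garding} and \eqref{e:lsc}, the limit $\phi$ is nonzero and odd, with $Q_S^0(\phi)\le0$. This contradicts the strict stability of $S$. The same argument shows that $S_k$ is strictly stable.

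\step{Step 6. The profiles.}
Let $\nu_k$ be the normal to $S_k$. Since $S_k$ is a free boundary minimal surface and $Z$ is tangent to the wire, $D^2\A_k(w_k)[\zeta,\zeta]=2Q_{S_k}(\zeta\,Z\cdot\nu_k)$ for even $\zeta$. Compactly supported test functions give $\limsup\q(S_k)\le\q_0(S)$.

Let $h_k=\zeta_k\,Z\cdot\nu_k$ be optimal profiles. By \eqref{e:garding}, interpolation and $\int h_k=1$, we have $\|\zeta_k\|_k\le C$. In particular $\int_{\{\rho<r\}}h_k\le Cr$. So any limit $h\in H_0^1(S)$ is nonnegative and has integral one. By \eqref{e:lsc}, $Q_S^0(h)\le\liminf\q(S_k)$ along the subsequence. Hence $h$ is a Dirichlet profile and $\q(S_k)\to\q_0(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Consider any sequence as in Proposition \ref{p:thick}. For large $k$ we have $\q(S_k)\le\frac12\q_0(S)<0$. The optimal profiles tend to zero in $L^2$ on the disc of Lemma \ref{l:finger}. By \eqref{e:compl} and Lemma \ref{l:nondeg}, they vanish on a fixed smaller disc. Moreover, the core of $S_k$ has linking number $\pm N$ with $\Gamma_k$. So every loop in $S_k$ has linking number in $N\Z$, and (L) holds for $\C_1$.

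As the sequence is arbitrary, there are a neighborhood $\mathcal U$ of $\Gamma$ and $\delta_0,c_0>0$ with the following property. For all curves in $\mathcal U$ and all $\delta\le\delta_0$, assertion (i) holds, $\q_*<0$, and every optimal profile vanishes on a set of area at least $2c_0$. Theorem \ref{t:limit} now gives (iii), the existence of generalized minimizers, and the bound on their dry part. A classical minimizer would be a generalized minimizer with empty dry part, so none exists. This proves (ii).

For (iv), note that the $\C_1$-minimizer also spans $\C_{\rm odd}\supset\C_1$. It is therefore the unique $\C_{\rm odd}$-minimizer. By Theorem \ref{t:limit}, for small $\eps$ every minimizer of \eqref{e:Psi} is a pair $(K_u,E_u)$, with $u=m+h/2$ and $\A(u)<2\ell$. Suppose that $K_u$ is spanning. A side-reversing loop in $\{h>0\}$ would give a loop in $E_u$ with odd linking number, disjoint from $K_u$. So $\{h>0\}$ is two-sided, and $h=|\phi|$ for an odd Lipschitz function $\phi$. By \eqref{e:odd},
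\[
2\A(u)=\A(m+\tfrac h2)+\A(m-\tfrac h2)=\A(m+\tfrac\phi2)+\A(m-\tfrac\phi2)\ge4\ell ,
\]
a contradiction.
\end{proof}

\appendix
\section{Unknotted wires}\label{s:app}

\begin{proposition}
Let $W$ be a tubular neighborhood of an unknotted curve in $\R^3$, and let $\C=\C_1$. Assume that all Plateau minimizers are regular and that {\rm(L)} holds. Then for small $\eps$ all generalized minimizers are classical.
\end{proposition}

\begin{proof}
By Theorem \ref{t:limit} it suffices to show that every Plateau minimizer $S$ is two-sided and connected. Here $\pi_1(\Omega)=\Z$.

Suppose that a component $S_0$ is one-sided, and let $k\Z$, $k\ge0$, be the image of its fundamental group. Intersection with $S_0$ modulo $2$ is a homomorphism $\Z\to\Z_2$ which is nonzero on $k\Z$. So $k$ is odd, and $k\ge3$ by (L). In the $k$-fold cover of $\Omega$, the surface $S_0$ has two disjoint one-sided lifts. Each defines the unique nonzero homomorphism from the fundamental group of the cover to $\Z_2$. A side-reversing loop in the first lift must then meet the second, which is absurd.

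Now consider the tree dual to the preimage of $S$ in the universal cover. The generator of $\pi_1(\Omega)$ acts on it without inversions. It fixes no vertex, since otherwise a loop of $\C_1$ would avoid $S$. So it translates along an axis. An edge of the axis gives a component of $S$ having intersection number $\pm1$ with the generator. This component is spanning, so it equals $S$ by minimality.
\end{proof}

\end{document}
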